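# Markov lifting and Markov capacity are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** No algorithm decides whether a factor code between mixing shifts of finite type is Markovian in the sense of Boyle and Tuncel. This answers a problem of Boyle and Petersen. It is also undecidable whether some Markov input achieves the capacity of the channel defined by a factor code, and whether the code is finite-to-one and onto on some subshift of finite type. So the checkable criteria sought by Han, Marcus and Wu do not exist for these two properties. All three results hold already for two-block codes between full shifts. We also disprove the Han–Marcus–Wu conjecture on spoke graphs and give the correct criterion there.

## 1. Introduction

A *Markov measure* is a stationary Markov chain of some finite order. It need not be ergodic or fully supported. SFT means shift of finite type; see [LM] for background.

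Let $\pi:X\to Y$ be a factor code on an irreducible SFT, and let $\mu_0$ be the measure of maximal entropy of $Y$. Han, Marcus and Wu [HMW] ask for checkable necessary and sufficient conditions for the following properties, and for the relations among them.

- **P1.** There is an SFT $Z\subset X$ such that $\pi|_Z$ is a conjugacy onto $Y$.
- **P2.** There is an SFT $Z\subset X$ such that $\pi|_Z$ is finite-to-one and onto $Y$.
- **P3.** There is a Markov measure $\nu$ on $X$ with $\pi\nu=\mu_0$.

One has P1 ⇒ P2 ⇒ P3 [HMW, Prop. 4.2]. Property P3 says that a Markov input achieves the capacity of the deterministic channel $\pi$.

When $Y$ is an SFT, $\pi$ is called **Markovian** if every fully supported Markov measure on $Y$ is the image of a fully supported Markov measure on $X$. Boyle and Tuncel proved that this holds as soon as one such measure on $Y$ has such a lift ([BT]; see [BP, Thm. 3.2]). Thus a code onto a full shift is Markovian exactly when the uniform Bernoulli measure has a fully supported Markov lift.

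### Previous results

Marcus, Petersen and Williams [MPW] showed that P2 and P3 can fail. They also showed that both always hold if "SFT" is relaxed to "sofic" and "Markov" to "hidden Markov". Salo and Törmä proved that P1 is decidable [ST, Thm. 1]. Boyle and Petersen posed the problem of giving a procedure that decides whether a factor code is Markovian [BP, Problem 3.3; also Problem 2.4].

Han, Marcus and Wu characterized P2 for the standard codes on *spoke graphs*. They conjectured that P3 implies P2 for these codes, and proved special cases [HMW, Thm. 8.1, Conj. 9.1, Prop. 9.6].

### New results

Consider two classes of factor codes:

- **(A)** one-block codes from a mixing SFT onto $\{0,1\}^{\mathbb Z}$;
- **(B)** two-block codes from a full shift onto a full shift.

**Theorem 1.** *In each of the classes (A) and (B), each of the properties "Markovian", P2 and P3 is undecidable, and in fact $\Sigma^0_1$-complete. More precisely, from a Turing machine one can compute codes $\pi_1,\pi_2$ in the given class such that:*

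- *if the machine halts, then $\pi_1$ is Markovian and $\pi_2$ has both P2 and P3;*
- *if it does not halt, then $\pi_1$ is not Markovian and $\pi_2$ has neither P2 nor P3.*

*No computable function of the code bounds the least order of a Markov lift of $\mu_0$ when one exists. The same holds for fully supported Markov lifts.*

For a channel, let $\mathrm{Cap}$ be the supremum of the information rate over stationary inputs. Let $\mathrm{Cap}_k$ be the supremum over Markov inputs of order $k$. The motivating question of [HMW] is when $\mathrm{Cap}_k=\mathrm{Cap}$ for some $k$.

**Corollary 2.** *Fix $0\le\varepsilon<1/2$. A code of class (A) followed by a binary symmetric channel with crossover probability $\varepsilon$ always has $\mathrm{Cap}=\log 2-H(\varepsilon)$, where $H$ is binary entropy. It is undecidable whether such a channel has $\mathrm{Cap}_k=\mathrm{Cap}$ for some $k$. This is also undecidable for the unconstrained deterministic channels of class (B).*

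Earlier uncomputability theorems for finite-state channels, such as [EP], concern the value of the capacity. Here that value is known in closed form.

Our last result concerns spoke graphs, whose definition is recalled in Section 9. Each regular spoke determines a residue class $R_i\subset\mathbb Z$. By [HMW, Thm. 8.1], P2 holds if and only if the equation

$$\sum_i t_i\,1_{R_i}=1_{\bigcup_i R_i}\tag{1}$$

has a solution with all $t_i\in\{0,1\}$.

**Theorem 3.** *The standard code on a spoke graph has P3 if and only if (1) has a solution in real numbers $t_i\ge0$. There is a spoke graph for which P2 fails although a fully supported first-order Markov measure maps to $\mu_0$. Hence Conjecture 9.1 of [HMW] is false.*

We do not settle the separate question, also raised in [HMW], of Markov optimality for the input-constrained binary symmetric channel itself.

### The idea of Theorem 1

A Markov chain forgets its past during a long stay at a vertex with a single loop. At a vertex with several equally labelled loops, a chain of high order can store the state of any finite automaton in its choice of loops.

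Vertices of the second kind act as unknown rational series. Vertices of the first kind force the same unknown to be used in different contexts. Uniformity of the output then imposes linear equations on the unknowns, and these equations can describe the run of a queue machine.

We write $[\,\cdot\,]$ for the truth value, 0 or 1, of a statement.

## 2. Codes and weightings

A *hub graph* is a finite strongly connected directed graph $G$, with parallel edges allowed and a distinguished vertex $\iota$. Its edges are labelled in an alphabet $B=\Gamma\sqcup\{\#\}$ of size $m\ge2$. An *excursion* is a first-return path from $\iota$ to $\iota$. We require that:

- an edge is labelled $\#$ if and only if it ends at $\iota$;
- there is exactly one loop $\ell$ at $\iota$;
- every word $w\#$ with $w\in\Gamma^*$ labels at least one excursion.

A *weighting of order $k\ge1$* is a function $g\ge0$ on paths of length at most $k+1$. It gives an excursion, or an initial part of one, the weight

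$$W(e_1\cdots e_n)=\prod_{t=1}^n g(e_{\max(1,t-k)}\cdots e_t).$$

The weighting is *positive* if $g>0$, and *Boolean* if $g$ takes values in $\{0,1\}$. It is *balanced* if, for every $w\in\Gamma^*$, the excursions labelled $w\#$ have total weight 1.

**Proposition 4.** *From a hub graph $G$ one can compute, in each of the classes (A) and (B), a code $\pi$ such that:*

1. *if $\pi$ has P3, then $G$ has a balanced weighting;*
2. *$\pi$ is Markovian if and only if $G$ has a positive balanced weighting;*
3. *if $G$ has a Boolean balanced weighting, then $\pi$ has P2.*

*Proof.* **Step 1: a measure from a weighting.** Let $g$ be balanced of order $k$. Let $p$ be a positive probability vector on $B$, extended multiplicatively to words and, through labels, to paths. Then $W(\gamma)p(\gamma)$ is a probability distribution on excursions, with mean length $1/p(\#)$. Let $\nu$ be the stationary concatenation of independent excursions with this distribution. It is ergodic, and its labels are i.i.d. with law $p$.

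The probability that an excursion begins with $\gamma$ is $W(\gamma)p(\gamma)\psi(\gamma)$, where $\psi(\gamma)$ sums the product of the remaining factors over all completions of $\gamma$. The number $\psi(\gamma)$ depends only on the last $\min(k,|\gamma|)$ edges of $\gamma$. Taking ratios shows that the law of the next edge depends only on those edges. So $\nu$ is Markov of order $k$. It is fully supported if $g$ is positive.

The support $Z$ of $\nu$ is an irreducible SFT, and the labelling maps it onto $B^{\mathbb Z}$. If $g$ is Boolean, this map is finite-to-one. Otherwise there would be two distinct points of $Z$ with the same labels that differ in only finitely many places [LM, Thm. 8.1.16]. Since $Z$ is an irreducible SFT, we could arrange that both visit $\iota$ before and after these places. This would give two excursions of weight 1 with the same label, contradicting balance.

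**Step 2: class (A).** Write $B=\{b_1,\dots,b_m\}$ with $b_1=\#$. Use the complete prefix code

$$\kappa(b_i)=1^{i-1}0\quad(i<m),\qquad \kappa(b_m)=1^{m-1}.$$

Subdivide each edge labelled $b$ into a path labelled $\kappa(b)$. Let $X$ be the edge shift of the new graph, and let $\pi$ be its labelling. Then $\pi$ is onto $\{0,1\}^{\mathbb Z}$. The shift $X$ is mixing because the loop $\ell$ survives.

Given a balanced weighting, carry out Step 1 with $p(b)=2^{-|\kappa(b)|}$ and subdivided excursions. The resulting measure is Markov of order at most $km$, and is fully supported if $g$ is positive. After a visit to $\iota$ its labels are fair coin tosses, so its stationary label law is uniform. The finite-to-one argument is unchanged, because $\kappa$ is a prefix code. This proves (3) and one direction of (2).

Conversely, let $\nu$ be Markov of order $k\ge1$ with uniform image. Condition on the event that the last $k+2$ outputs up to time 0 are all 0. The first of these zeros ends a codeword, so the other $k+1$ are $\#$-edges. The last $k$ edges are therefore $\ell^k$. By the Markov property, the future input is the chain started from the history $\ell^k$. The future output is still uniform.

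For a path $\gamma e$ of $G$ with $|\gamma|\le k$, put

$$g(\gamma e)=\frac{\Pr(\text{the next edge of }G\text{ is }e\mid\text{the last }k\text{ edges of }\ell^k\gamma)}{p(e)}.\tag{2}$$

Put $g=1$ when the history is impossible or has probability zero. The next excursion is then $\gamma$ with probability $W(\gamma)p(\gamma)$. It has label $w\#$ exactly when the future output begins with $\kappa(w\#)$, and this has probability $p(w\#)$. Hence $g$ is balanced. It is positive if $\nu$ is fully supported. This proves (1) and the other direction of (2).

**Step 3: class (B).** An input symbol is an edge of $G$ together with a flag in $\{0,1\}$. The output alphabet is $B\sqcup\{!\}$. At time $t$, output the label of $e_t$ if its flag is 0 and $e_{t-1}e_t$ is a path. Otherwise output $!$.

To lift an output sequence, replace each $!$ by $\#$, lift to a path of $G$, and flag the replaced positions. So the code is onto. Given a Boolean balanced weighting, take the SFT $Z$ of Step 1 and allow flags on $\#$-edges only. The result is an SFT on which the code is finite-to-one and onto. This proves (3).

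Given a positive balanced weighting, take $\nu$ from Step 1 with $p$ uniform. Build an input process as follows.

- Mark each time independently with probability $1/(m+1)$.
- From each marked time until just before the next, let the edges be an independent sample of $\nu$.
- At an unmarked time use flag 0. At a marked time $t$, use flag 1 if $e_{t-1}e_t$ is a path, and a fair random flag otherwise.

The output is $!$ exactly at the marked times, and is uniform Bernoulli. The input is fully supported. It is Markov of order $k+1$, since two consecutive input symbols reveal whether the second is marked. So the code is Markovian.

Conversely, take a Markov input of order $k$ with uniform output. Condition on the last $k+1$ outputs being $\#$. This forces the last $k$ inputs to be unflagged copies of $\ell$. The future output then begins with $w\#$ exactly when the future input begins with an unflagged excursion with that label. Formula (2), with unflagged edges and denominator $1/(m+1)$, gives a balanced weighting. It is positive if the input is fully supported. ∎

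## 3. What parallel loops can compute

A real function $F$ on the words over a finite alphabet is *local* if, for some $k\ge1$,

$$F(a_1\cdots a_n)=g_{\rm end}(a_{\max(1,n-k+1)}\cdots a_n)\prod_{t=1}^n g(a_{\max(1,t-k)}\cdots a_t).$$

It is *positive*, or *Boolean*, if both $g$ and $g_{\rm end}$ are. We write a word over $\Delta\times J$ as a pair $(u,h)$, and put

$$\langle F\rangle(u)=\sum_{h\in J^{|u|}}F(u,h).$$

The first lemma is an unambiguous form of a theorem of Crespi Reghizzi and San Pietro [CS], and uses their idea of recording automaton states in self-synchronizing blocks. The point is that $J$ does not depend on the language.

**Lemma 5.** *If $K\subset\Delta^*$ is regular and $|J|\ge2$, there is a Boolean local function $F$ on $(\Delta\times J)^*$ with $\langle F\rangle=1_K$.*

*Proof.* Assume $\{0,1\}\subset J$. Take a complete deterministic automaton for $K$ with states $1,\dots,r$. The *frame* of state $j$ is the word $11\,0^j\,1\,0^{r+1-j}$, of length $L=r+4$. In a concatenation of frames, $11$ occurs only at the start of a frame.

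For a word $u$, concatenate the frames of the states reached after $0,L,2L,\dots$ letters. Let $h(u)$ be the first $|u|$ bits of this concatenation.

Consider the prefix of length $t$ of $(u,h(u))$. Its last $\min(t,2L)$ letters determine both the current state and the next bit. This is clear if $t<2L$, since we then see the whole prefix. Otherwise the window contains a complete frame, located by its $11$. That frame gives $t$ modulo $L$ and the state at the start of the frame. The letters of $u$ in the window give all later states.

Take $k=2L$. Let $g$ test whether the new bit is the predicted one, and let $g_{\rm end}$ test whether the current state is accepting. Both are 0 on windows that cannot arise. Then $F(u,h)=[h=h(u)\text{ and }u\in K]$. ∎

The second lemma produces arbitrary signed terms from strictly positive weights. It is what allows us to handle full support.

**Lemma 6.** *Let $F$ be any local function on $(\Delta\times J)^*$, and let $J'=J\times\{\pm1\}$. For every sufficiently small $\eta>0$ there are positive local functions $F_0,F_1$ on $(\Delta\times J')^*$, differing only in their first factor, such that*

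$$\langle F_j\rangle(u)=1+j\,\eta^{|u|+1}\langle F\rangle(u)\qquad(j=0,1).$$

*Proof.* Write $F(u,h)=g_1\cdots g_n\,g_{\rm end}$ for the local factors. Let $s_1,\dots,s_n$ be the new signs, put $s_0=j$, and define

$$F_j(u,h,s)=(1+\eta\,s_n\,g_{\rm end})\prod_{t=1}^n\frac{1+\eta|J|\,s_{t-1}s_t\,g_t}{2|J|}.$$

For small $\eta$, all factors are positive.

Expand the product and sum over the signs. Each $s_t$ with $1\le t\le n$ occurs in exactly two consecutive factors. So only two terms survive: the one that takes 1 from every factor, and the one that takes 1 from none. Their sum is $|J|^{-n}+j\eta^{n+1}F(u,h)$. Now sum over $h$. ∎

## 4. Queue machines and linear equations

A *queue machine* has a finite state set $Q$, a finite alphabet $\Sigma$, an initial configuration $(q_0,w_0)$, and a partial map $\tau:Q\times\Sigma\to Q\times\Sigma^*$. If $\tau(p,a)=(q,v)$, the configuration $(p,aw)$ is followed by $(q,wv)$. If $\tau(p,a)$ is undefined, the machine halts there.

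It is classical that a Turing machine can be effectively simulated by a queue machine whose queue never empties. One keeps the tape cyclically in the queue and performs one step per pass; compare Post's normal systems [Mi]. We may also assume:

- **(Q1)** $|w_0|\ge3$ and $|Q|\ge2$, and whenever $\tau(p,a)=(q,v)$ we have $q\ne p$ and $|v|\ge2$.
- **(Q2)** A letter $\dagger$ occurs exactly once in every queue of the run.

To arrange this, add letters $\dagger,\flat$ with $\tau(p,\dagger)=(p,\dagger)$ and $\tau(p,\flat)=(p,\flat)$. Append $\flat\flat$ to every written word $v$, and append $\dagger\flat\flat$ to $w_0$. Finally, attach to the state a bit that flips at each step. These changes do not affect halting.

By (Q1), the queue gets strictly longer at each step. For $x=(p,a)\in Q\times\Sigma$, put

$$K_x=\{w:(p,aw)\text{ occurs in the run}\}.$$

Every word of $K_x$ has length at least 2.

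Given constants $c_0,c_x,d_x>0$, consider the following equations for functions $\zeta_x:\Sigma^*\to\mathbb R$. There is one equation for each $q\in Q$ and $u\in\Sigma^*$:

$$\sum_{\substack{x=(q,a)\\u=aw}}d_x\zeta_x(w)=c_0\,[(q,u)=(q_0,w_0)]+\sum_{\substack{\tau(x)=(q,v)\\u=wv}}c_x\zeta_x(w).\tag{3}$$

Both sums run over the pairs $(x,w)$ satisfying the stated conditions. The left sum has one term when $u$ is nonempty. The right sum runs over the predecessors of the configuration $(q,u)$.

A function $\zeta:\Sigma^*\to\mathbb R$ is a *rational series* if $\zeta(b_1\cdots b_n)=\mathbf l\,M_{b_1}\cdots M_{b_n}\mathbf r$ for some real matrices $M_b$ and vectors $\mathbf l,\mathbf r$. Rational series form a vector space.

**Lemma 7.**

*(a) If all the constants are 1, then $\zeta_x=1_{K_x}$ solves (3), and both sides equal $[(q,u)\text{ occurs in the run}]$.*

*(b) If (3) has a solution in rational series for some positive constants, then the machine halts.*

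*Proof.* (a) The configurations of the run are distinct. Each one except the first has exactly one predecessor in the run. The first has none, and neither does any configuration outside the run.

(b) Predecessors have shorter queues. Induction on length in (3) therefore gives $\zeta_x(w)>0$ for $w\in K_x$, and $\zeta_x(w)=0$ otherwise. Put

$$a_n=\sum_{p\in Q}\ \sum_{|w|=n}\zeta_{(p,\dagger)}(w)^2.$$

For a rational series,

$$\sum_{|w|=n}\zeta(w)^2=(\mathbf l\otimes\mathbf l)\Big(\sum_bM_b\otimes M_b\Big)^n(\mathbf r\otimes\mathbf r).$$

By Cayley–Hamilton, $(a_n)$ satisfies a linear recurrence. So a sufficiently long run of zeros forces all later terms to vanish.

Suppose the machine never halts. Then $\dagger$ reaches the front of the queue infinitely often. If the queue has length $n$ at one such time, the next such time is at least $n$ steps later, when the length is at least $2n$. Thus $(a_n)$ has infinitely many nonzero terms and arbitrarily long runs of zeros. This is a contradiction. ∎

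## 5. The graphs

From a queue machine we build two hub graphs $G_1$ and $G_2$. The alphabet $\Gamma$ consists of $\Sigma$ and the new letters

$$0,\quad\beta,\quad\diamond,\qquad \alpha_q^+,\ \alpha_q^-,\ \omega_q\quad(q\in Q),\qquad *_x\quad(x\in Q\times\Sigma).$$

The letters $*_x$ are called *stars*. The symbol $\sigma$ always ranges over $\{+,-\}$.

A *gate* is a vertex carrying exactly one loop labelled 0. A *chain* with a given label is a path with that label whose interior vertices are new gates.

### The circuit

Start with a vertex $f$ and gates $s_q^\sigma$, called *sources*. Let $J_0=\{0,1\}\times\{\pm1\}$. For each $x=(p,a)\in Q\times\Sigma$, add the following.

**The unit $x$.** It has gates $i_x^+,i_x^-,o_x$ and one further vertex $V_x$. Besides the gate loops, its edges are:

- for each $b\in\Sigma\cup\{0\}$, loops at $V_x$ labelled $b$, indexed by $J_0$;
- for each $b\in\Sigma$, families of edges $i_x^\sigma\to V_x$ and $V_x\to o_x$ labelled $b$, each family indexed by $J_0$;
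- for each $\sigma$, one edge $i_x^\sigma\to o_x$ labelled $*_x$.

**Left connections.** For each $\sigma$, add a chain labelled $\beta a$ from $s_p^\sigma$ to $i_x^\sigma$. Add one edge labelled $\omega_p$ from $o_x$ to $f$.

**Right connections**, present when $\tau(x)=(q,v)$ is defined. For each $\sigma$, add an edge labelled $\beta$ from $s_q^{-\sigma}$ to $i_x^\sigma$. Add one chain labelled $v\omega_q$ from $o_x$ to $f$.

Thus the same unit is used in two ways:

$$s_p^\sigma\xrightarrow{\ \beta a\ }i_x^\sigma\rightsquigarrow o_x\xrightarrow{\ \omega_p\ }f,\qquad\qquad s_q^{-\sigma}\xrightarrow{\ \beta\ }i_x^\sigma\rightsquigarrow o_x\xrightarrow{\ v\omega_q\ }f.$$

Finally add a single *start chain*, labelled $\beta w_0\omega_{q_0}$, from $s_{q_0}^-$ to $f$. This completes the *circuit*. Let $J_1$ be its set of edges.

A *route* is a path in the circuit from a source to $f$ whose first edge is labelled $\beta$. A route either follows the start chain or crosses exactly one unit. By (Q1), a route from $s_q^\sigma$ that crosses a unit ends with $\omega_q$ if and only if its two connections are both left or both right.

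### The core

Add to the circuit the vertex $\iota$, gates $t_q$, and *slack vertices* $S_q$ and $T_{q,r}^\sigma$ for $r\ne q$. Add the edges

$$\iota\xrightarrow{\alpha_q^\sigma}t_q\xrightarrow{\ \beta\ }S_q\xrightarrow{\omega_q}f,\qquad \iota\xrightarrow{\alpha_q^\sigma}s_q^\sigma\xrightarrow{\ \beta\ }T_{q,r}^\sigma\xrightarrow{\omega_r}f,\qquad f\xrightarrow{\ \#\ }\iota.$$

Each displayed edge is added once. Note that $t_q$ and $S_q$ are shared by the two signs.

At each slack vertex, for each letter of an alphabet $\Delta$, add loops with that label indexed by $J_1\times\{\pm1\}$. The two cores differ only as follows.

- In $G_1$, $\Delta$ consists of $\Sigma$, 0 and all the stars.
- In $G_2$, $\Delta=\Sigma\cup\{0\}$. We also add a loop labelled $\diamond$ at the first interior gate of the start chain.

### Completion

The set of $w\in\Gamma^*$ such that $w\#$ labels no excursion of the core is regular, and contains the empty word. Take a deterministic automaton for it with no useless states and no edges into its initial state. Identify the initial state with $\iota$, and add a $\#$-edge from each accepting state to $\iota$.

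Each missing word now labels exactly one excursion, and no word of the core acquires a new excursion. The resulting graphs $G_1,G_2$ are hub graphs, computable from the machine.

We record two facts.

**(F1)** For $u\in\Delta^*$, an excursion labelled $\alpha_q^\sigma0^n\beta u\,\omega_r\#$ either follows a route from $s_q^\sigma$ or crosses a slack vertex. That vertex is $S_q$ if $r=q$, and $T_{q,r}^\sigma$ otherwise. In $G_1$ these are all the excursions of the core.

**(F2)** In $G_2$, every other core excursion contains a star or $\diamond$, and is the only excursion with its label. Indeed, $\diamond$ forces the start chain. A star determines the unit, and the letters $\alpha_q^\sigma$ and $\omega_r$ then determine the two connections.

## 6. A balanced weighting forces halting

**Proposition 8.** *If $G_1$ has a positive balanced weighting, or if $G_2$ has any balanced weighting, then the machine halts.*

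*Proof.* Let $k$ be the order of the weighting. For a letter $b$ put $\tilde b=b0^k$, and extend this to words letter by letter. We use the test words

$$\tilde\alpha_q^\sigma\,\tilde\beta\,\tilde u\,\omega_q\#.\tag{4}$$

All edges of the core labelled 0 are loops. So if a core excursion is at a gate after reading a block $\tilde b$, its last $k$ edges all equal the 0-loop of that gate. At such a moment its weight splits into a factor depending only on the preceding part and a factor depending only on the following part.

Let $\xi_x^\sigma(w)$ be the total weight of the paths labelled $\tilde w$ from $i_x^\sigma$ to $o_x$, computed after a history of $k$ loops at $i_x^\sigma$. On $\Sigma^*$ this is a rational series. To see this, index matrices by paths of length $k$ in the unit. Let $M_b(\gamma,\gamma')$ be the total weight of the paths labelled $\tilde b$ that turn the history $\gamma$ into the history $\gamma'$. Then $\xi_x^\sigma(b_1\cdots b_n)$ is a fixed entry of $M_{b_1}\cdots M_{b_n}$.

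Let $u$ be a word over $\Sigma$ and the stars such that the core reads (4). Balance and the splitting of weights give

$$1=\theta_q^\sigma\,e_q(u)+U_q^\sigma(u),$$

where

$$U_q^\sigma(u)=\sum_{\substack{x=(q,a)\\u=aw}}d_x^\sigma\xi_x^\sigma(w)+\sum_{\substack{\tau(x)=(q,v)\\u=wv}}c_x^{-\sigma}\xi_x^{-\sigma}(w)+c_0\,[\sigma=-,\ (q,u)=(q_0,w_0)].$$

The terms have the following meanings.

- $\theta_q^\sigma$ is the weight of the path from $\iota$ to $t_q$ labelled $\tilde\alpha_q^\sigma$.
- $e_q(u)$ is the total weight of its continuations through $S_q$. It does not depend on $\sigma$.
- $d_x^\sigma$ is the product of the weights before $i_x^\sigma$ and after $o_x$ along the left connections. The number $c_x^\sigma$ is the same product along the right connections.
- $c_0$ is the weight of the test excursion along the start chain.

The numbers $\theta_q^\sigma,d_x^\sigma,c_x^\sigma,c_0$ are nonnegative and independent of $u$.

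First take $u$ empty. Then $U_q^\sigma(u)=0$, so $\theta_q^+e_q(u)=1=\theta_q^-e_q(u)$. Hence $\theta_q^+=\theta_q^-$, and therefore

$$U_q^+(u)=U_q^-(u)\tag{5}$$

whenever the core reads both test words.

Next apply (5) to $u=a\,*_x$ with $x=(q,a)$, and to $u=*_x\,v$ with $\tau(x)=(q,v)$. In each case only one term of $U_q^\sigma(u)$ can be nonzero. We find that

$$d_x:=d_x^\sigma\,\xi_x^\sigma(*_x)\qquad\text{and}\qquad c_x:=c_x^\sigma\,\xi_x^\sigma(*_x)$$

do not depend on $\sigma$. The constant $c_x$ is needed only when $\tau(x)$ is defined.

These constants and $c_0$ are positive. In $G_1$ this holds because the weighting is positive. In $G_2$, (F2) gives $d_x=c_x=1$. Also in $G_2$, the test word with $q=q_0$, $\sigma=-$ and $u=\diamond w_0$ labels a single excursion. Its weight equals 1, and is $c_0$ times the weight of the block $\tilde\diamond$. So $c_0>0$.

In particular $\xi_x^\sigma(*_x)>0$. We may therefore define rational series on $\Sigma^*$ by

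$$\zeta_x=\frac{\xi_x^+}{\xi_x^+(*_x)}-\frac{\xi_x^-}{\xi_x^-(*_x)}.$$

For $u\in\Sigma^*$, equation (5) is exactly (3). By Lemma 7(b), the machine halts. ∎

## 7. Halting gives balanced weightings

**Proposition 9.** *If the machine halts, then $G_2$ has a Boolean balanced weighting and $G_1$ has a positive balanced weighting.*

*Proof.* Write $\bar u$ for the word $u$ with its zeros deleted. Each $K_x$ is finite, so

$$K_x'=\{z\in(\Sigma\cup\{0\})^*:\bar z\in K_x\}$$

is regular.

A *passage* is a path consisting of an edge into some $V_x$, loops at $V_x$, and an edge out. The labels and indices of its edges form a word over $(\Sigma\cup\{0\})\times J_0$. Similarly, the loops used in one visit to a slack vertex form a word over $\Delta\times(J_1\times\{\pm1\})$.

Any positive or Boolean local function of these words can serve as the weight of the passage or visit. Charge each factor to the corresponding edge, and charge the terminal factor to the outgoing edge. This gives a weighting of finite order, since a bounded history shows whether the vertex was entered recently. The first factor of a passage may depend on whether it starts at $i_x^+$ or $i_x^-$.

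Edges not mentioned below get weight 1. In particular, all words not read by the core are balanced.

For $u\in\Delta^*$, let $A_{q,r}^\sigma(u)$ be the total weight of the routes from $s_q^\sigma$ labelled $\beta u\omega_r$. By (F1), we want the visits labelled $u$ to have the following total weights:

$$1-A_{q,q}^+(u)=1-A_{q,q}^-(u)\ \text{ at }S_q,\qquad\quad 1-A_{q,r}^\sigma(u)\ \text{ at }T_{q,r}^\sigma.\tag{6}$$

Suppose a route labelled $\beta u\omega_r$ contains a passage through $V_x$, with $x=(p,a)$. According to its connections, $\bar u$ has the form $aw$, $wv$, $awv$ or $w$, where $|w|\ge2$. The label $z$ of the passage is the subword of $u$ from the first to the last letter of $w$. So $u$ and the connections determine the route, apart from the indices in the passage.

**The Boolean weighting of $G_2$.** Weight passages from $i_x^+$ by Lemma 5, applied to $K_x'$ and $J_0$. Give weight 0 to all edges $i_x^-\to V_x$.

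Then $A_{q,q}^+(u)$ and $A_{q,q}^-(u)$ are the left and right sides of (3) at $(q,\bar u)$, with constants 1 and $\zeta_x=1_{K_x}$. By Lemma 7(a), they are equal and lie in $\{0,1\}$.

Now let $r\ne q$. A route of nonzero weight from $s_q^+$ enters by a left connection, so the first letter of $\bar u$ determines its unit. A route of nonzero weight from $s_q^-$ enters a unit $(r,a)$ by a right connection and leaves by the left one. It requires $(r,a\bar u)$ to occur in the run. This holds for at most one $a$, because queue lengths strictly increase. Hence $A_{q,r}^\sigma(u)\in\{0,1\}$ in both cases.

Each $A_{q,r}^\sigma(u)$ depends only on $\bar u$, and is nonzero for only finitely many $\bar u$. So the functions in (6) are indicators of regular languages. Lemma 5 realizes them at the slack vertices. Each remaining core word labels one excursion by (F2), and that excursion has weight 1. The weighting is Boolean and balanced.

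**The positive weighting of $G_1$.** Apply Lemma 5 to each $K_x'$ with $J=\{0,1\}$. Then apply Lemma 6, with one small $\eta$ for all $x$. Weight passages from $i_x^+$ by the resulting $F_1$, and passages from $i_x^-$ by $F_0$. The passages with a given label $z$ then have total weight

$$1+\eta^{|z|+1}1_{K_x}(\bar z)\ \text{ from }i_x^+,\qquad\qquad 1\ \text{ from }i_x^-.\tag{7}$$

Provisionally give weight $\eta^2$ to the first edge of the start chain. Give weight $\eta$ to every other edge that lies on a route but not in a passage.

Compare $A_{q,q}^+(u)$ with $A_{q,q}^-(u)$. Changing the sign of the source exchanges $i_x^+$ and $i_x^-$ and preserves labels. So the contributions of star edges cancel, and so do the terms 1 in (7). In particular, the two totals agree if $u$ contains a star.

If $u$ contains no star, use the fact that a route has $|u|+2$ edges. We get

$$A_{q,q}^+(u)-A_{q,q}^-(u)=\eta^{|u|+3}\Bigg(\sum_{\substack{x=(q,a)\\\bar u=aw}}1_{K_x}(w)-\sum_{\substack{\tau(x)=(q,v)\\\bar u=wv}}1_{K_x}(w)-[(q,\bar u)=(q_0,w_0)]\Bigg).$$

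This vanishes by Lemma 7(a). Thus $A_{q,q}^+=A_{q,q}^-$.

It remains to cancel the routes exactly, using positive weights at the slack vertices. Fix $q,r,\sigma$, and recall that $J_1$ is the edge set of the circuit. Define $\Phi$ on $(\Delta\times J_1)^*$ as follows. If there are edges $e,e'$ such that $e\,h\,e'$ is a route from $s_q^\sigma$ labelled $\beta u\omega_r$, let $\Phi(u,h)$ be minus the weight of that route. Otherwise let $\Phi(u,h)=0$.

When $e,e'$ exist, $h$ is nonempty, and its first and last edges determine them. Hence $\langle\Phi\rangle=-A_{q,r}^\sigma$. The function $\Phi$ is local: labels and adjacency are local tests, and the route weights are local products. The weight of $e$ goes into the first factor. The weight of $e'$ and the minus sign go into the terminal factor.

Apply Lemma 6 with $j=1$ to these finitely many functions, with a common small parameter $\rho>0$. We obtain positive weights at the slack vertices for which the visits labelled $u$ have total weight

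$$1-\rho^{|u|+1}A_{q,r}^\sigma(u).$$

At $S_q$ we take $r=q$ and either sign.

Finally, multiply by $\rho$ the weight of every edge that lies on a route and is not labelled $\beta$. This multiplies $A_{q,r}^\sigma(u)$ by $\rho^{|u|+1}$. Now (6) holds, so the weighting is positive and balanced. ∎

## 8. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Convert the Turing machine to a queue machine satisfying (Q1) and (Q2). Let $\pi_1,\pi_2$ be the codes that Proposition 4 assigns to $G_1,G_2$.

If the machine halts, Proposition 9 shows that $\pi_1$ is Markovian and that $\pi_2$ has P2, hence P3. Conversely, if $\pi_1$ is Markovian or $\pi_2$ has P3, Proposition 8 shows that the machine halts.

It remains to check that the properties are recursively enumerable. If an SFT witnesses P2, so does an irreducible component of it with maximal entropy. We may therefore enumerate irreducible SFTs $Z\subset X$ and apply the standard tests for being onto and finite-to-one [LM, §§3.4, 8.1].

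For P3 and the Markovian property, fix an order $k$. Regard the transition probabilities and the stationary vector as real unknowns. The output probability of a word minus its uniform probability is a rational series of computable dimension $d$. Such a series vanishes identically if it vanishes on all words of length at most $d$, because the spans of the vectors $\mathbf lM_{b_1}\cdots M_{b_j}$, $j\le n$, stabilize by $n=d$.

So the existence of a lift of order $k$, with or without full support, is expressed by finitely many polynomial equations and inequalities. It is decidable by Tarski's theorem. Searching over $k$ proves recursive enumerability. A computable bound on $k$ would turn this search into a decision procedure, so no such bound exists. ∎

*Proof of Corollary 2.* In class (A), the information rate of a stationary input $\nu$ is the entropy rate of the noisy output minus $H(\varepsilon)$. It is at most $\log2-H(\varepsilon)$, with equality exactly when the noisy output is uniform Bernoulli.

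For each finite $I\subset\mathbb Z$, the noise multiplies the expectation of $\prod_{t\in I}(-1)^{y_t}$ by $(1-2\varepsilon)^{|I|}\ne0$. So equality holds exactly when $\pi\nu$ is uniform. Such a stationary $\nu$ exists, since every invariant measure on a factor has an invariant lift. This gives the value of $\mathrm{Cap}$.

The Markov measures of order $k$ form a weak-* compact set. Indeed, among invariant measures they are defined by the closed conditions $\nu(uvw)\nu(v)=\nu(uv)\nu(vw)$ for $|v|=k$. The output entropy is upper semicontinuous, so $\mathrm{Cap}_k$ is attained. Therefore $\mathrm{Cap}_k=\mathrm{Cap}$ for some $k$ if and only if P3 holds.

The same argument, without noise, applies to class (B). Theorem 1 completes the proof. ∎

## 9. Spoke graphs

A *spoke graph* consists of finitely many spokes that meet only at a central vertex. A *regular* spoke has a path from the centre to another vertex, a cycle of length $d_i$ at that vertex, and a path back. These are otherwise disjoint, and the two paths have total length $m_i+1\ge2$. A *degenerate* spoke is a simple cycle through the centre.

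The *standard code* acts on the vertex shift. It sends the centre to 1 and every other vertex to 0. Regular spoke $i$ produces the blocks $10^n1$ with $n\ge m_i$ and $n\in R_i:=m_i+d_i\mathbb Z$.

Let $S$ be the set of all gaps $n$ produced by the graph. Under $\mu_0$ the gaps are independent, and $n\in S$ has probability $\lambda^{-n-1}$, where $\sum_{n\in S}\lambda^{-n-1}=1$; see [HMW, §2].

*Proof of Theorem 3.* **Necessity.** This direction is essentially [HMW, Lemma 9.4]. Let $\nu$ be a Markov lift of $\mu_0$. After enough turns around the cycle of spoke $i$, each further turn multiplies the probability by the same factor. So, for large $n\in R_i$, the excursion through spoke $i$ with gap $n$ has measure $c_ir_i^n$, with $c_i,r_i\ge0$.

Since $\nu$ maps to $\mu_0$, there is a constant $C>0$ such that

$$\sum_{i:\,n\in R_i}c_i(\lambda r_i)^n=C\qquad\text{for all large }n\in\bigcup_iR_i.$$

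Hence $\lambda r_i\le1$ whenever $c_i>0$. Let $n\to\infty$ in each residue class modulo the least common multiple of the $d_i$. We obtain (1) with $t_i=c_i[\lambda r_i=1]/C$.

**Sufficiency.** Let $(t_i)$ solve (1). Choose $N$ larger than all the $m_i$ and all the lengths of degenerate spokes. Draw the gaps according to $\mu_0$. Realize each gap $n<N$ by one fixed excursion. Realize each gap $n\ge N$ in spoke $i$ with probability $t_i1_{R_i}(n)$, independently of the other choices.

Once an excursion has lasted more than $N$ steps, its completions have probabilities proportional to $\lambda^{-\text{(remaining length)}}$. Their law depends only on the current vertex. So this lift of $\mu_0$ is Markov of finite order.

**The counterexample.** Arrange the following five classes in a cycle:

$$1+2\mathbb Z,\qquad 3\mathbb Z,\qquad 10\mathbb Z,\qquad 2+6\mathbb Z,\qquad 2+15\mathbb Z.$$

They are suggested by Choi's exact double cover of $\mathbb Z$ that is not a union of two exact covers; see [Po]. Consecutive classes meet, at $3,0,20,2,17$ respectively. Nonconsecutive classes are disjoint, as one sees modulo 2, 3 or 5. Hence no integer lies in three of them.

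Modulo 30, nine residues are covered twice and seventeen are covered once. Add a class modulo 30 for each of those seventeen residues. The resulting 22 classes cover every point of their union exactly twice, so $t_i=1/2$ solves (1).

A solution with values in $\{0,1\}$ would select exactly one of each two consecutive classes in the five-cycle. That is impossible.

Build a regular spoke for each of the 22 classes, with $d_i$ its modulus and $m_i$ its least positive element. By [HMW, Thm. 8.1], P2 fails.

Every gap is produced by exactly two spokes. Draw the gaps according to $\mu_0$, and choose between the two spokes with a fair coin. Every excursion with gap $n$ then has probability $\frac12\lambda^{-n-1}$. At every stage, the law of the remaining path depends only on the current vertex. This is a fully supported first-order Markov lift of $\mu_0$. ∎

## References

- **[BP]** M. Boyle and K. Petersen, *Hidden Markov processes in the context of symbolic dynamics*, in Entropy of Hidden Markov Processes and Connections to Dynamical Systems, Cambridge Univ. Press, 2011. arXiv:0907.1858.
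- **[BT]** M. Boyle and S. Tuncel, *Infinite-to-one codes and Markov measures*, Trans. Amer. Math. Soc. 285 (1984), 657–684.
- **[CS]** S. Crespi Reghizzi and P. San Pietro, *From regular to strictly locally testable languages*, WORDS 2011. arXiv:1108.3626.
- **[EP]** D. Elkouss and D. Pérez-García, *Memory effects can make the transmission capability of a communication channel uncomputable*, Nature Communications 9 (2018). arXiv:1601.06101.
- **[HMW]** G. Han, B. Marcus and C. Wu, *Markov capacity for factor codes with an unambiguous symbol*, Ergodic Theory Dynam. Systems 44 (2024), 2199–2228. arXiv:2210.12251.
- **[LM]** D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge Univ. Press, 1995.
- **[MPW]** B. Marcus, K. Petersen and S. Williams, *Transmission rates and factors of Markov chains*, Contemp. Math. 26 (1984), 279–293.
- **[Mi]** M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
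- **[Po]** Š. Porubský, *On m times covering systems of congruences*, Acta Arith. 29 (1976), 159–169.
- **[ST]** V. Salo and I. Törmä, *Category theory of symbolic dynamics*, Theoret. Comput. Sci. 567 (2015). arXiv:1309.2456.

Statement numbers in [BP], [HMW] and [ST] refer to the arXiv versions.
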